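# Universal dynamics and robust hyperchaos in driven resonant-tunneling superlattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arbitrary dynamics is proved to occur in the discrete drift model of a superlattice with $N\ge3$ identical wells under dc+ac voltage bias. The doping must exceed an explicit threshold independent of $N$, and the excess charge at the contact must be small. A bias with finitely many harmonics then makes the Poincaré map approximate any orientation-preserving embedding of a fixed $(N-1)$-dimensional ball of charge profiles into itself. In particular, there are structurally stable chaotic attractors with $N-3$ positive Lyapunov exponents.

---

Chaos in electronic devices with many degrees of freedom is usually established by simulation, and it often occupies narrow parameter windows interrupted by periodic locking. Uniformly hyperbolic attractors have no such interruptions, because they survive every small change of the equations. Physical systems possessing them have been designed by modulating coupled oscillators [1]. Here we prove that a standard model of a weakly coupled superlattice (SL) has such attractors, with almost as many unstable directions as it has quantum wells (QWs).

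Bulashenko and Bonilla [2] found numerically that sinusoidal forcing of the current self-oscillations of an SL produces narrow chaotic windows, which become richer as the number $N$ of QWs grows. For $N=40$ they reported a positive Lyapunov exponent and an attractor of capacity dimension about 1.18. The locking regions were then mapped [3], driven chaos was observed [4], and chaos under dc bias was found in more detailed models [5]. The most complex attractors we know of in these systems are those of Mompó, Carretero and Bonilla [6], who obtained two positive exponents by widening two QWs. These theoretical results are numerical. We know of no proof of chaos in the model of Ref. 2, nor of SL attractors whose number of positive exponents grows with $N$.

How complicated can the response of an ideal SL be if the voltage waveform may be chosen? We show that it can be as complicated as the dimension of the phase space allows. Generating diffeomorphisms by controlled flows is an established idea [7], and so is finding arbitrary dynamics after rescaling [8]. We use both, together with the cone and semigroup methods of geometric control [9]. The difficulty is that an SL has a single input and its charge drifts in one direction only, so the available flows cannot be run backwards.

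We use the dimensionless model of Ref. 2. The electric fields $E_1,\dots,E_N$ obey Ampère's law, the contact condition and the bias condition:

$$\frac{dE_i}{d\tau}=J(\tau)-v(E_i)\,(E_i-E_{i-1}+\nu),\qquad E_0=E_1-\nu\delta,\qquad \frac1N\sum_{i=1}^N E_i=U(\tau).\tag{1}$$

Here $J$ is the total current, $v$ the tunneling velocity, $\nu$ the doping and $\delta$ the relative excess charge in the first QW. For sinusoidal $U$, eliminating $J$ gives Eq. (5) of Ref. 2. In terms of the charges $w_i=E_i-E_{i-1}$, with $w_1=\nu\delta$,

$$\frac{dw_i}{d\tau}=v(E_{i-1})\,w_{i-1}+\gamma(E_{i-1},E_i)\,w_i,\qquad i=2,\dots,N,\tag{2}$$

$$\gamma(E,E')=-v(E')-\nu\,\frac{v(E')-v(E)}{E'-E},\qquad E_i=U+\sum_{k=2}^{i}w_k-\sum_{k=2}^N\frac{N-k+1}{N}\,w_k .$$

The phase space has dimension $n=N-1$. For periodic $U$, the Poincaré map $P$ advances $(w_2,\dots,w_N)$ by one period.

We assume only that $v$ is smooth, has a local maximum at $E_p$ and a lower local minimum at some $E_v>E_p$, and is positive on $[E_p,E_v]$. Define

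$$\nu_*=\inf\ \max\left\{\frac{v}{|v'|},\ \frac{2|v'|}{v''}\right\},\tag{3}$$

where the infimum is over the fields in $(E_p,E_v)$ with $v'<0<v''$. Such fields exist, so $\nu_*$ is finite. Our main result is the following.

**Theorem.** *Let $N\ge3$ and $\nu>\nu_*$. There is $\delta_0>0$ such that, for each $0<\delta<\delta_0$, some closed ball $B$ in the region $w_2,\dots,w_N>0$ has this property. For every smooth orientation-preserving embedding $\Phi:B\to B$, every $r\ge1$ and every $\eta>0$, there is a trigonometric polynomial $U(\tau)$ with values in $[E_p,E_v]$ whose Poincaré map satisfies $\|P-\Phi\|_{C^r(B)}<\eta$.*

The device $(v,N,\nu,\delta)$ and the ball are fixed, and only the waveform depends on $\Phi$. The proof first reduces (2) to a quadratic control system. It then shows that closed trajectories realize every monodromy matrix of positive determinant, and finally passes from matrices to nonlinear maps.

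Consider first a dc bias $U$. For small positive $\varepsilon$ and $\mu$, put

$$\nu\delta=\mu\varepsilon^{N},\qquad w_{j+1}=\mu\,\varepsilon^{N-j}x_j,\qquad j=1,\dots,n.$$

Then $E_i=U-\mu\varepsilon x_n/N+O(\varepsilon^2)$ for $i<N$, and $E_N=U+\mu\varepsilon x_n(N-1)/N+O(\varepsilon^2)$. Let $e_1,\dots,e_n$ be the standard basis and $A$ the shift matrix, $Ae_j=e_{j+1}$, $Ae_n=0$. Expanding (2) gives

$$\frac{dx}{d\tau}=Gx+\varepsilon\Big\{v\,(e_1+Ax)+\mu\big[\alpha\,x_nx+(\beta-\alpha)\,x_n^2e_n\big]\Big\}+O(\varepsilon^2),\tag{4}$$

with a remainder smooth in all variables. The coefficients, evaluated at $U$, are

$$G=-v-\nu v',\qquad \alpha=-\frac{G'}{N},\qquad \beta=-\frac{N-1}{N}\,v'-\frac{N-2}{2N}\,\nu v''.$$

They satisfy

$$\alpha-\beta=v'+\tfrac12\nu v'',\qquad (N-2)\alpha+2\beta=\frac{G+v}{\nu}.\tag{5}$$

Now let the bias vary. By a *mixture* we mean a sum of the dc vector fields (2) for finitely many biases $U_l\in[E_p,E_v]$, with piecewise smooth weights $\theta_l(\tau)\ge0$ of positive total.

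It suffices to approximate $\Phi$ by the flow map of a mixture. Indeed, after a time change the weights sum to one. We can replace the mixture by rapid switching among the $U_l$, and then replace the switching signal by its Fejér means, which stay in $[E_p,E_v]$. Both approximations keep the vector fields bounded in every $C^r$ norm on compact sets and make their time integrals converge uniformly. Hence the flow maps converge in $C^r$ [9].

Write $\langle f\rangle=\sum_l\theta_lf(U_l)$ and $b=1/(2\nu)$. If $\langle v\rangle=1$, $\langle G\rangle=0$ and $\langle\alpha\rangle=a$, then (5) gives $\langle\beta-\alpha\rangle=b-Na/2$. We need two mixtures normalized in this way.

Since $\nu>\nu_*$, there is $U_0\in(E_p,E_v)$ with $G>0$ and $\alpha-\beta>0$. At $E_v$ we have $G<0$ and $\alpha-\beta\ge0$. Mixing these two biases gives $a>a_*:=2b/N$.

At $E_p$ we have $G<0$ and $G'\ge0$. Between $E_p$ and $U_0$ there is a bias with $G>0$ and $G'>0$. Mixing this bias with $E_p$ gives $a<0$.

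Convex combinations therefore provide every $a$ in an open interval containing $[0,a_*]$. Given a bounded function $m$ and a constant $C>\sup|m|$, add the weights $\varepsilon(C+m)/G(U_0)$ at $U_0$ and $\varepsilon C/|G(E_p)|$ at $E_p$. This makes $\langle G\rangle=\varepsilon m$ and changes the other averages by $O(\varepsilon)$. In the time $s=\varepsilon\tau$, the exact mixed equation is thus a smooth $O(\varepsilon)$ perturbation of

$$\frac{dx}{ds}=e_1+Ax+m(s)\,x+\mu\Big[a(s)\,x_nx+\Big(b-\frac N2a(s)\Big)x_n^2e_n\Big],\tag{6}$$

with two controls $m$ and $a$.

We study (6) on $0\le s\le1$, near the point $\mathbf 1=(1,\dots,1)$. Put $m=-\varphi'/\varphi$ with $\varphi>0$ and $\varphi(0)=1$, and set $x=e^{sA}\xi/\varphi$. Let $c(s)^T=(s^{n-1}/(n-1)!,\dots,s,1)$ be the last row of $e^{sA}$. Then

$$\frac{d\xi}{ds}=\varphi\,e^{-sA}e_1+\frac{\mu}{\varphi}\,Q_s(\xi),\qquad Q_s(\xi)=a\,(c\cdot\xi)\,\xi+\Big(b-\frac N2a\Big)(c\cdot\xi)^2e_n .$$

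Let $g$ be the map $x(0)\mapsto x(1)$. Define a number $\lambda$, a traceless matrix $W$ and a homogeneous quadratic vector field $q$ by

$$g(\mathbf 1+u)=g(\mathbf 1)+e^{\lambda}e^{A}e^{\mu W}\,[\,u+\mu q(u)\,]+O(|u|^3).\tag{7}$$

For $\mu=0$ the flow of $\xi$ is a translation, so these quantities extend smoothly to $\mu=0$. There, with $\xi(0)=\mathbf 1$ and integrals over $[0,1]$,

$$g(\mathbf 1)=\frac{e^A}{\varphi(1)}\Big(\mathbf 1+\int\varphi\,e^{-sA}e_1\,ds\Big),\qquad \lambda=-\ln\varphi(1),$$

$$W=\text{traceless part of}\int\frac{DQ_s(\xi(s))}{\varphi}\,ds,\qquad q=\int\frac{Q_s}{\varphi}\,ds.\tag{8}$$

As reference controls take $a=0$ and $\varphi=Y^{(n)}$. Here $Y(s)-e^s$ is a smooth function, small in $C^n$ and supported inside $(0,1)$, that fails to be analytic at infinitely many points. Then $e^{sA}\xi=(Y^{(n-1)},\dots,Y',Y)$, so $g(\mathbf 1)=\mathbf 1$ and $\lambda=-1$. The corresponding matrix $W=W_0$ is lower triangular.

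This choice has a useful property: *if $h(s)$ is a polynomial vector and $h\cdot\xi$ is a polynomial, then $h=0$.* Otherwise $Y$ would solve a nontrivial linear equation with polynomial coefficients, and would be analytic outside a finite set.

We now linearize (8) about the reference controls, using three kinds of variation.

(i) A variation $\varphi_1$ of $\varphi$, with $\varphi_1(0)=0$, can change $(g(\mathbf 1),\lambda)$ in any direction. This is because $\varphi_1(1)$ and the moments $\int\varphi_1s^j\,ds$, $0\le j<n$, can be prescribed independently.

(ii) A variation $a_1$ of $a$ can change $W$ in any direction while fixing $g(\mathbf 1)$, $\lambda$ and $q$. To see this, impose $\int a_1\varphi^{-1}s^k\,ds=0$ for $0\le k\le2n-2$, which fixes $q$. The change of $W$ is $\int a_1\varphi^{-1}V_s\,ds$, where

$$V_s=(c\cdot\xi)\,I+\xi c^T-N\,(c\cdot\xi)\,e_nc^T$$

is traceless. If these changes did not fill the traceless matrices, then by duality some traceless $Z\ne0$ would make

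$$\operatorname{tr}(ZV_s)=\big[c^TZ-N\,(c^TZe_n)\,c^T\big]\,\xi$$

a polynomial. By the property above the bracket vanishes, so every $c(s)$ is a left eigenvector of $Z$. Infinitely many of them share an eigenvalue, and any $n$ of them are independent. Thus $Z$ is scalar, hence zero, a contradiction.

(iii) We can change $q$ by $u_n^2e_n$ while fixing $g(\mathbf 1)$, $\lambda$ and $W$. Since $\varphi=e^s$ near $s=0$, the functions $s^j$ and $s^k\varphi^{-2}$ are linearly independent. Choose $\varphi_1$ vanishing at both endpoints, with $\int\varphi_1s^j\,ds=0$ for $0\le j<n$, and with $-b\int\varphi_1\varphi^{-2}s^k\,ds$ equal to 1 for $k=0$ and to 0 for $1\le k\le2n-2$. This fixes $g(\mathbf 1)$ and $\lambda$, and changes $q$ by $(c(0)\cdot u)^2e_n=u_n^2e_n$. The change of $W$ is then cancelled using (ii).

Let $\kappa$ be the coefficient of $u_n^2e_n$ in $q$. By (i)–(iii), there is a family of controls with $n^2+n+1$ parameters on which $(g(\mathbf 1),\lambda,W,\kappa)$ are local coordinates. By the inverse function theorem, for all small $\mu$ they remain coordinates covering a fixed neighborhood $\mathcal N$ of the reference values. After shrinking $\mathcal N$, the derivative $\partial q/\partial\kappa$ stays as close as we wish to $u_n^2e_n$.

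This family contains a monodromy matrix that is a multiple of a matrix of finite order. Consider

$$\chi_\mu(W)=\mu^{-1}\big[\det(zI-e^Ae^{\mu W})-(z-1)^n\big],$$

which lies in the space of real polynomials of degree less than $n$ with zero constant term. The map $\chi_\mu$ extends smoothly to $\mu=0$, where it is linear. It is onto there, because the characteristic polynomial is a submersion at the single Jordan block $e^A$. Also $\chi_0(W_0)=0$, because $W_0$ is traceless and both $W_0$ and $e^A$ are lower triangular.

For small $\mu$, therefore, $\chi_\mu$ takes all values near zero as $W$ ranges over a small fixed neighborhood of $W_0$. *Fix such a $\mu>0$.* For a large integer $M$ we can choose $W$ so that $R=e^Ae^{\mu W}$ has the distinct eigenvalues $e^{2\pi ik/M}$, $k=n-1,n-3,\dots,1-n$. Then $R^M=I$.

All these maps contract volume, so we also need one that expands it. Take $a=a_*$, for which the nonlinear term of (6) is $\mu a_*x_nx$. Let $\bar x$ solve

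$$d\bar x/ds=e_1+A\bar x+\sigma(s)\,\bar x,\qquad \bar x(0)=\mathbf 1,$$

with $\sigma=0$ on $[0,T]$ and $\sigma=-1$ on $(T,2T]$. It also solves (6) for $m=\sigma-\mu a_*\bar x_n$, and the divergence of (6) along it is $n\sigma+\mu a_*\bar x_n$. Now $\bar x$ is positive and $\bar x_n\ge s^n/n!$ on $[0,T]$. The logarithm of the Jacobian at time $2T$ is therefore at least

$$\frac{\mu a_*T^{n+1}}{(n+1)!}-nT,$$

which tends to infinity with $T$. On the other hand, $\bar x(2T)-\mathbf 1=e^{-T}e^{TA}(\bar x(T)-\mathbf 1)$ tends to zero.

By the implicit function theorem, each point near $\mathbf 1$ is sent exactly to $\mathbf 1$ by a member of our finite-parameter family, with Jacobian bounded below. For $T$ large and fixed, the composition returns $\mathbf 1$ to itself and expands volume.

We now return to the exact equations. With $\mu$ and $T$ fixed, we have used only strict inequalities and the inverse and implicit function theorems on finite-parameter families. The conclusions therefore persist for all small $\varepsilon$, that is, for $0<\delta<\delta_0$. *Fix such a $\delta$.*

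Call a *loop* any flow map $g$ of an exact mixture with $g(\mathbf 1)=\mathbf 1$. Let $S\subset GL^+(n)$ be the semigroup of the matrices $Dg(\mathbf 1)$ of loops. We have proved three facts.

**(A)** The interior of $S$ contains $e^{-1}R$, where $R^M=I$.

**(B)** $S$ contains a matrix of determinant greater than one.

**(C)** There are loops $g_1,g_2$ with $Dg_1(\mathbf 1)=Dg_2(\mathbf 1)$ for which $q_1-q_2$ is neither divergence free nor of the form $\ell(u)u$ with $\ell$ linear.

For (C), vary only $\kappa$, and note that $u_n^2e_n$ has neither property when $n\ge2$.

Facts (A) and (B) imply $S=GL^+(n)$. By (A), $e^{-M}I$ is interior to $S$. The matrices of $S$, normalized to determinant one, thus form a semigroup containing a neighborhood of $I$ in the connected group $SL(n)$. So every element of $SL(n)$ has a positive multiple in $S$.

By (B), the interior of $S$ contains a matrix $L$ with $\det L>1$. Perturb $L$ so that its eigenvalues are distinct, with arguments that are rational multiples of $\pi$. After passing to a power, $L$ is positive and diagonal in some real basis. Let $\Pi\in SL(n)$ permute this basis cyclically up to sign, and choose $t>0$ with $t\Pi\in S$. Then

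$$(t\Pi L^k)^{2n}=t^{2n}(\det L)^{2k}I\in S,$$

and the scalar exceeds one for large $k$. The additive semigroup $\{\theta:e^\theta I\in S\}$ therefore contains a positive number and an open interval of negative numbers. It is then all of $\mathbb R$, and $S=GL^+(n)$.

To pass to nonlinear maps, magnify the loops by setting $g^{(\rho)}(u)=[g(\mathbf 1+\rho u)-\mathbf 1]/\rho$. Call a smooth map *attainable* if, given a compact subset of its domain, an order $r$ and a tolerance, it is approximated there in $C^r$ by some $g^{(\rho)}$ for every sufficiently small $\rho$. Compositions and smooth limits of attainable maps are attainable. So is every matrix in $GL^+(n)$, since $g^{(\rho)}\to Dg(\mathbf 1)$.

Let $\mathcal K$ be the set of polynomial vector fields whose forward flows are attainable. It contains all linear fields and is invariant under conjugation by $GL^+(n)$. By the product and commutator formulas for flows [9], $\mathcal K$ is a convex cone and $\mathcal L=\mathcal K\cap(-\mathcal K)$ is a Lie algebra.

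Suppose a loop has the form $g(\mathbf 1+u)=\mathbf 1+u+Q(u)+O(|u|^3)$, with $Q$ quadratic. Then $g^{(\rho)}=\mathrm{id}+\rho Q+O(\rho^2)$ in every $C^r$ norm on compact sets. Its $\lfloor t/\rho\rfloor$-th iterate converges to the time-$t$ flow of $Q$, so $Q\in\mathcal K$. Now follow $g_1$ and $g_2$ by one and the same loop with derivative $Dg_1(\mathbf 1)^{-1}$. This gives two quadratic fields in $\mathcal K$ whose difference is $\mu(q_1-q_2)$.

No nonzero homogeneous quadratic field is invariant under $SO(n)$. For $n=2$ this follows by using $-I$, and for $n\ge3$ an invariant field would be proportional to $|u|u$. The average of any $Q$ over $SO(n)$ is therefore zero. Hence zero lies in the relative interior of the convex hull of the orbit of $Q$, and $Q\in\mathcal K$ implies $-Q\in\mathcal K$.

The homogeneous quadratic fields in $\mathcal K$ thus form an $SL(n)$-invariant subspace containing $q_1-q_2$. The space of all such fields is the sum of two inequivalent irreducible representations, the divergence-free fields and the fields $\ell(u)u$. By (C), $\mathcal L$ contains all of it.

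Higher degrees follow by induction. If $\mathcal L$ contains the homogeneous fields of degrees 2 and $k$, it contains

$$u_1^{k+1}\partial_1=[\,u_1^2\partial_2,\ u_1^{k-1}u_2\partial_1\,]+2\,[\,u_1^k\partial_1,\ u_1u_2\partial_2\,].$$

The conjugates of this field are the fields $\ell(u)^{k+1}y$ with $\ell(y)=1$, and they span all homogeneous fields of degree $k+1$. So $\mathcal L$ contains every polynomial field vanishing at the origin. By polynomial approximation on short time steps, the time-one map of any smooth time-dependent field with compact support in $\mathbb R^n\setminus\{0\}$ is attainable.

It remains to remove the magnification. Choose loops $g_\pm$ with $Dg_\pm(\mathbf 1)=2^{\pm1}I$. By Sternberg's theorem, a smooth nonresonant contraction is smoothly linearizable [10]. Applied to $g_-$ and $g_+^{-1}$, it gives charts $h_\pm$ near $\mathbf 1$ with $h_\pm(\mathbf 1)=0$, $Dh_\pm(\mathbf 1)=I$ and $h_\pm\circ g_\pm=2^{\pm1}h_\pm$. Consequently, in every $C^r$ norm on fixed small neighborhoods,

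$$2^k\,[g_-^k(x)-\mathbf 1]\to h_-(x),\qquad g_+^k(\mathbf 1+2^{-k}u)\to h_+^{-1}(u).\tag{9}$$

Let $B$ be a small closed ball, close to $\mathbf 1$ but not containing it. Given $\Phi$, the maps $h_-|_B$ and $h_+\circ\Phi$ are orientation-preserving embeddings of $B$ in the connected manifold $\mathbb R^n\setminus\{0\}$. By the disk theorem, two such embeddings differ by a compactly supported ambient isotopy [11]. Hence there is an attainable $\Psi$ with $\Psi\circ h_-=h_+\circ\Phi$ on $B$.

For large $k$, choose a loop $g$ whose magnification with $\rho=2^{-k}$ is close to $\Psi$ near $h_-(B)$. By (9), the loop $g_+^k\circ g\circ g_-^k$ is as close as we wish to $h_+^{-1}\circ\Psi\circ h_-=\Phi$ in $C^r(B)$. This proves the theorem. ∎

To exhibit the spatial complexity that results, we use the solenoids of Ding, Liu, Wang and Yao [12]. For each $d\ge1$ they construct a compactly supported diffeomorphism of $\mathbb R^{d+2}$ that maps an embedded $T^d\times D^2$ into its interior, expanding the torus and contracting the disks. It has a uniformly hyperbolic attractor with $d$ unstable directions.

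For $N\ge4$, take $d=N-3$ and rescale this map so that its support lies in $B$. Hyperbolic attractors persist under $C^1$-small perturbations [13], so the theorem gives the following.

**Corollary.** *Let $N\ge4$, $\nu>\nu_*$ and $0<\delta<\delta_0$. Some dc+ac bias with finitely many harmonics gives (1) a uniformly hyperbolic strange attractor with exactly $N-3$ positive Lyapunov exponents. The attractor persists under all sufficiently small changes of the waveform, of $\nu$ and $\delta$, and of $v$ in $C^2$, including changes that differ from QW to QW.*

The attractor contains unstable disks of dimension $N-3$, so its capacity dimension is at least $N-3$. Projecting such a disk shows that there are $N-3$ QWs whose fields, sampled once per period, fill a set with nonempty interior in $\mathbb R^{N-3}$. For $N=40$, 37 of the 39 exponents are positive.

The same argument gives nonattracting horseshoes with $N-2$ unstable directions. This is the maximum compatible with positive entropy, by Ruelle's inequality for $P^{-1}$ [13]. For $N=3$ it gives Plykin attractors [13]. For $N=2$ the Poincaré map is monotone and one-dimensional, so the condition $N\ge3$ is sharp.

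Some doping threshold is necessary for this mechanism. Let $\nu_c$ be the minimum of $v/|v'|$ over the fields in $[E_p,E_v]$ with $v'<0$. If $\nu<\nu_c$, then $G<0$ throughout the interval. For $\delta=0$ the linearization of (2) at the uniform state has the propagator $\exp(\int G\,d\tau)\exp(A\int v\,d\tau)$, which decays exponentially for every waveform in that range. For small $\delta$, all nearly uniform profiles then approach a single periodic response.

The gap between $\nu_c$ and $\nu_*$ can be small. For $v=[3+\cos\pi(E-1)]/4$ on $[1,2]$, we have $\nu_c=\sqrt8/\pi\approx0.90$, and evaluating (3) at $E=7/4$ gives $\nu_*<1.04$.

The theorem has limits. It does not verify the particular attractor computed in Ref. 2, which has a sinusoidal drive, $\nu\approx0.1$ and moving domain walls. Our waveforms have many harmonics, and our attractors consist of nearly uniform profiles. We have not estimated $\delta_0$, the period, the number of harmonics or the tolerance to disorder.

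In conclusion, a sufficiently doped ideal superlattice with small contact charge can be driven by its voltage alone into any structurally stable dynamics of an orientation-preserving embedding of the $(N-1)$-dimensional ball into itself. This includes hyperchaos on open sets of parameters, with a number of positive Lyapunov exponents that grows linearly with the number of wells.
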